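\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\tikzset{mid/.style={decoration={markings,
  mark=at position 0.58 with {\arrow{latex}}},postaction={decorate}}}
\tikzset{vtx/.style={fill,circle,inner sep=0pt,minimum size=4pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jac}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\out}{out}

\title{Rotors, outdegrees, and plane duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sandpile group of a plane graph acts on the spanning trees of the graph
by rotor-routing. Chan, Glass, Macauley, Perkinson, Werner, and Yang proved
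Baker's conjecture that this action is compatible with plane duality. We give
a short proof of their theorem. A spanning tree and its dual, each directed
toward a root, together orient every edge of the graph, and both rotor-routing
actions can be read from the outdegrees of this orientation and of its dual.
The two roots are arbitrary, so the same argument proves the theorem of Chan,
Church, and Grochow that the planar action does not depend on the root.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph $G$ has as many spanning trees as there are elements in its
\emph{sandpile group} $\Jac(G)$. Holroyd, Levine, M\'esz\'aros, Peres, Propp,
and Wilson \cite{rotor} accounted for this equality by constructing a simply
transitive action of $\Jac(G)$ on the trees, the \emph{rotor-routing action}.
To construct it one chooses a basepoint, together with a cyclic order on the
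edges at each vertex. Chan, Church, and Grochow \cite{CCG} showed that the
basepoint is irrelevant exactly when the cyclic orders come from a drawing of
$G$ in the plane.

Such a drawing also provides a dual graph $G^*$, a bijection $T\mapsto T^*$
between the spanning trees of $G$ and of $G^*$, and an isomorphism
$\phi\colon\Jac(G)\to\Jac(G^*)$ \cite{bhn,CR}. Baker conjectured that these
maps carry the rotor-routing action of $G$ to that of $G^*$, and this was
proved by Chan, Glass, Macauley, Perkinson, Werner, and Yang
\cite[Theorem~3.1]{CGMPWY}. The purpose of this note is to give a simpler
proof. The statement is Theorem~\ref{thm:main} below, and
Figure~\ref{fig:example} shows the argument at work in an example.

Section~\ref{S:prelim} recalls the definitions needed to state the theorem,
and Section~\ref{S:main} contains the proof. The idea is to direct $T$ toward a
vertex and $T^*$ toward a face, which gives a single orientation $\Or_T$ of all
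the edges of $G$. Rotor-routing on $G$ is recorded by the outdegrees of the
dual orientation, and rotor-routing on $G^*$ is recorded by the outdegrees of
$\Or_T$ itself. The two records agree because reversing an edge also reverses
its dual. We use nothing beyond the existence of the objects in the statement.
In particular, we do not assume independence of the basepoint, but obtain it as
Corollary~\ref{cor:root}.

Several other proofs are known. The one in \cite{CGMPWY} shows that an
``angle'' between two trees is preserved by duality. It reduces by two
inductions to trees that differ by an exchange of edges on a common face, uses
\cite{CCG} to move the basepoints, and then computes along a fundamental cycle.
The remaining proofs that we know pass through the action defined by Bernardi's
bijections \cite{bernardi}, and so need a further theorem identifying that
action with rotor-routing. Baker and Wang \cite{BW} proved both this
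identification and duality for the Bernardi action, and Yuen \cite{Yuen}
reproved the latter using orientations. K\'alm\'an, Lee, and T\'othm\'er\'esz
\cite{KLT} deduce duality very quickly from a canonical description of the
action, which they establish for all balanced plane digraphs by means of
trinities, hypertrees, and Jaeger trees. For a recent proof of the theorem of
\cite{CCG} through Eulerian tours, see \cite{Tot}.

Our ingredients have precedents in these works. Lemma~\ref{lem:conserved} is a
condensed form of the two preliminary Lemmas~3.2 and~3.4 of \cite{CGMPWY}, and
we prove it from scratch. Rooting a tree and its dual at the same time is the
device behind Temperley's bijection \cite{KPW}. Up to conventions, the
orientation $\Or_T$ is the one used for plane graphs by Bernardi
\cite{bernardi} and Yuen \cite{Yuen}. Lemma~\ref{lem:reverse} is the
comparison of an orientation with its dual that underlies
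\cite[\S5.2]{Yuen}, which builds on \cite{Gioan,Backman}. What this note adds
is the observation that the two lemmas fit together directly, so that no edge
exchanges, no Bernardi process, and no appeal to \cite{CCG} are required.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\begin{scope}
  \node[vtx,label=left:$x$]  (x) at (-1.3,0) {};
  \node[vtx,label=right:$y$] (y) at (1.3,0) {};
  \node[vtx,label=above:$w$] (w) at (0,1.4) {};
  \node[vtx,label=below:$z$] (z) at (0,-1.4) {};
  \draw[mid,ultra thick] (w)--(x);
  \draw[mid,ultra thick] (y)--(x);
  \draw[mid,ultra thick] (z)--(x);
  \draw[mid] (y)--(w);
  \draw[mid] (y)--(z);
  \node[gray] at (0,0.55) {$a$};
  \node[gray] at (0,-0.55) {$b$};
  \node[gray] at (1.3,1.0) {$c$};
  \node at (-1.6,1.2) {$\Or_T$};
\end{scope}
\begin{scope}[shift={(5.5,0)}]
  \node[vtx,label=left:$x$]  (x) at (-1.3,0) {};
  \node[vtx,label=right:$y$] (y) at (1.3,0) {};
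  \node[vtx,label=above:$w$] (w) at (0,1.4) {};
  \node[vtx,label=below:$z$] (z) at (0,-1.4) {};
  \draw[mid,ultra thick] (w)--(x);
  \draw[mid,ultra thick] (y)--(w);
  \draw[mid,ultra thick] (z)--(x);
  \draw[mid] (x)--(y);
  \draw[mid] (z)--(y);
  \node[gray] at (0,0.55) {$a$};
  \node[gray] at (0,-0.55) {$b$};
  \node[gray] at (1.3,1.0) {$c$};
  \node at (-1.6,1.2) {$\Or_{T'}$};
\end{scope}
\end{tikzpicture}
\caption{The trees $T$ and $T'=[w-x]\cdot T$ of \cite[Figure~1]{CGMPWY}, drawn
thick, with their orientations for the basepoints $x$ and $a$. From the first
picture to the second, the sum of the tails of the edges changes by $x+z-2y$,
which is equivalent to $w-x$. The sum of the faces to the right of the edges
changes by $c-a$, and $[c-a]=\phi([w-x])$ takes $T^*$ to $T'^*$.}
\label{fig:example}
\end{figure}

\section{Preliminaries}\label{S:prelim}

\subsection{The sandpile group}
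Graphs are finite and connected, and may have multiple edges and loops. Every
edge, even a loop, has two directions. A directed edge $e$ has a tail $e^-$, a
head $e^+$, and a reverse $\bar e$. An \emph{orientation} of $G$ is a set
consisting of one direction of each edge.

A \emph{divisor} is an integer combination of vertices, and its coefficients
count \emph{chips}. Its \emph{degree} is the total number of chips. A vertex
$v$ \emph{lends} by sending one chip along each directed edge with tail $v$.
The \emph{sandpile group} $\Jac(G)$ is the group of divisors of degree zero
modulo lending, and $[D]$ denotes the class of $D$.

\subsection{Cycles and cuts}
Let $\Z E$ be the abelian group generated by the directed edges, subject to
$\bar e=-e$, and define $\del\colon\Z E\to\Jac(G)$ by
\[
\del e=[e^+-e^-].
\]
This map is onto, and its kernel is the sum of the lattice of cycles and the
lattice of cuts \cite[Proposition~8]{bhn}.

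\subsection{The rotor-routing action}
A \emph{ribbon structure} on $G$ is a cyclic order, for each vertex $v$, on the
directed edges with tail $v$. Fix one, and fix a vertex $q$, the
\emph{basepoint}. A \emph{rotor configuration} is a set $\rho$ consisting of
one directed edge with tail $v$ for each vertex $v\ne q$. For example, if $T$
belongs to the set $\T(G)$ of spanning trees, then directing its edges toward
$q$ gives a rotor configuration $\rho_T$.

A \emph{state} is a pair $(C,\rho)$ of a divisor of degree zero and a rotor
configuration. To \emph{fire} a vertex $v\neq q$, replace the edge $e\in\rho$
leaving $v$ by its successor $e_1$ in the cyclic order, and move one chip along
$e_1$. Thus $[C]$ increases by $\del e_1$. The following result defines the
action.

\begin{thm}[{\cite[\S3]{rotor}}]\label{thm:action}
Let $T\in\T(G)$, and represent a class in $\Jac(G)$ by a divisor $D$ that is
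nonnegative away from $q$, as is always possible. Starting from $(D,\rho_T)$,
repeatedly fire a vertex other than $q$ that holds a chip. The process ends at
a state $(0,\rho_{T'})$, where $T'$ is a spanning tree depending only on $[D]$
and $T$. The rule $[D]\cdot_q T=T'$ is a simply transitive action of $\Jac(G)$
on $\T(G)$.
\end{thm}

\subsection{Plane duality}\label{subsec:dual}
From now on $G$ is a \emph{planar ribbon graph}: it is drawn in the sphere so
that its cyclic orders run clockwise. As in \cite{CGMPWY}, the dual graph $G^*$
is given the counterclockwise cyclic orders. For $T\in\T(G)$, the edges of
$G^*$ that do not cross $T$ form the \emph{dual tree} $T^*$, and
$T\mapsto T^*$ is a bijection $\T(G)\to\T(G^*)$.

As a rotor turns about the tail of a directed edge $e$, it passes through one
face just \emph{before} reaching $e$ and through one face just \emph{after}
leaving $e$. Let $e^\perp$ be the edge of $G^*$ crossing $e$, directed
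\[
\text{from the face after $e$ to the face before $e$.}
\]
Thus $e^\perp$ is obtained from $e$ by a counterclockwise quarter turn, and
reversing $e$ reverses $e^\perp$. For a set $A$ of directed edges, write
$A^\perp=\{e^\perp:e\in A\}$. The map $e\mapsto e^\perp$ exchanges the lattices
of cycles and cuts, so it induces an isomorphism
\begin{equation}\label{eq:phi}
\phi\colon\Jac(G)\longrightarrow\Jac(G^*),\qquad
\phi(\del e)=\del(e^\perp).
\end{equation}
This is the isomorphism $\phi$ of \cite[\S2.4]{CGMPWY}.

These conventions are symmetric in $G$ and $G^*$. Seen from the other side of
the sphere, $G^*$ is a planar ribbon graph whose dual is $G$. Its rotors turn
in the opposite sense to those of $G$, so its operation $\perp$ is the opposite
quarter turn. Hence $e^{\perp\perp}=e$, and the isomorphism \eqref{eq:phi} for
$G^*$ is $\phi^{-1}$.

\section{Duality for the rotor-routing action}\label{S:main}

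Fix any vertex $q$ of $G$ and any vertex $f$ of $G^*$ as basepoints. The face
$f$ need not be incident to $q$.

\begin{thm}\label{thm:main}
Let $G$ be a planar ribbon graph. For all $[D]\in\Jac(G)$ and $T\in\T(G)$,
\[
\bigl([D]\cdot_q T\bigr)^*=\phi([D])\cdot_f T^*.
\]
That is, the following diagram commutes:
\[
\begin{CD}
\Jac(G)\times\T(G) @>{\cdot_q}>> \T(G)\\
@V{\phi\times *}VV @VV{*}V\\
\Jac(G^*)\times\T(G^*) @>{\cdot_f}>> \T(G^*).
\end{CD}
\]
\end{thm}

For a set $A$ of directed edges, in either $G$ or $G^*$, define the
\emph{outdegree divisor}
\[
\out(A)=\sum_{e\in A}e^-.
\]
We first see how it responds to rotor-routing.

\begin{lem}\label{lem:conserved}
If $T'=[D]\cdot_q T$, then
$\phi([D])=\bigl[\out(\rho_{T'}^\perp)-\out(\rho_T^\perp)\bigr]$.
\end{lem}

\begin{proof}
To a state $(C,\rho)$ assign the class
\[
\phi([C])+\bigl[\out(\rho^\perp)-\out(\rho_T^\perp)\bigr]\in\Jac(G^*).
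\]
Suppose that a firing turns a rotor from $e$ to $e_1$. Let $g$ be the face
after $e$, which is also the face before $e_1$, and let $h$ be the face after
$e_1$. Then $e^\perp$ has tail $g$, and $e_1^\perp$ runs from $h$ to $g$. So the
first summand changes by $\phi(\del e_1)=[g-h]$, and the second by $[h-g]$. The
class is therefore conserved. Its values at the initial state $(D,\rho_T)$ and
the final state $(0,\rho_{T'})$ are the two sides of the lemma.
\end{proof}

Next we see how it responds to reversing edges.

\begin{lem}\label{lem:reverse}
For any two orientations $\Or$ and $\Or'$ of $G$,
\[
\phi\bigl([\out(\Or')-\out(\Or)]\bigr)
=\bigl[\out(\Or'^{\perp})-\out(\Or^\perp)\bigr].
\]
\end{lem}

\begin{proof}
Reversing an edge $e\in\Or$ adds $e^+-e^-$ to $\out(\Or)$. It also reverses
$e^\perp$, and so adds $(e^\perp)^+-(e^\perp)^-$ to $\out(\Or^\perp)$. By
\eqref{eq:phi}, both sides equal $\sum_{e\in\Or\setminus\Or'}\del(e^\perp)$.
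\end{proof}

The link between the two lemmas is the following orientation.

\begin{defn}\label{def:orientation}
For $T\in\T(G)$, let $\rho_T$ be $T$ directed toward $q$, and let $\rho_{T^*}$
be $T^*$ directed toward $f$. Set
\[
\Or_T=\rho_T\sqcup\rho_{T^*}^\perp,
\qquad\text{so that}\qquad
\Or_T^\perp=\rho_T^\perp\sqcup\rho_{T^*}.
\]
Each edge of $G$ either lies in $T$ or crosses an edge of $T^*$, but not both,
so $\Or_T$ is an orientation of $G$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T'=[D]\cdot_q T$. The action of $\Jac(G^*)$ is transitive, so
$T'^*=[F]\cdot_f T^*$ for some $[F]\in\Jac(G^*)$. It suffices to show that
$[F]=\phi([D])$.

A rotor configuration has exactly one edge leaving each vertex other than the
basepoint. Hence $\out(\rho_{T^*})=\out(\rho_{T'^*})$ and
$\out(\rho_T)=\out(\rho_{T'})$. Applying Lemma~\ref{lem:conserved} first to $G$
and then to $G^*$, we obtain
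\begin{align*}
\phi([D])&=\bigl[\out(\rho_{T'}^\perp)-\out(\rho_T^\perp)\bigr]
          =\bigl[\out(\Or_{T'}^\perp)-\out(\Or_T^\perp)\bigr],\\
\phi^{-1}([F])&=\bigl[\out(\rho_{T'^*}^\perp)-\out(\rho_{T^*}^\perp)\bigr]
          =\bigl[\out(\Or_{T'})-\out(\Or_T)\bigr].
\end{align*}
By Lemma~\ref{lem:reverse}, $\phi$ takes the second line to the first. Thus
$[F]=\phi([D])$.
\end{proof}

\begin{cor}[Chan, Church, and Grochow \cite{CCG}]\label{cor:root}
The rotor-routing action of a planar ribbon graph does not depend on the
basepoint.
\end{cor}

\begin{proof}
The tree $\phi([D])\cdot_f T^*$ in Theorem~\ref{thm:main} does not involve $q$,
and its dual is $[D]\cdot_q T$.
\end{proof}

\end{document}
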